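\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\let\eps\varepsilon

\begin{document}

\title{Exponential convergence for the convexifying equation by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlier and Galichon proved that the solution of $\partial_t u=\min(0,\lambda_1(D^2u))$ approaches the convex envelope of its initial value exponentially fast in the Lipschitz norm. We give a short proof of their theorem. A time average of the solution is convex up to a small quadratic term, so the definition of the envelope forces the error to be halved in a fixed time. The resulting constants are explicit and independent of the dimension. We also recover the convergence of the associated non-autonomous gradient flow.
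\end{abstract}

\section{Introduction}

In \cite{cg}, G.~Carlier and A.~Galichon studied the equation
\begin{equation}\label{cee}
\partial_t u=\min(0,\lambda_1(D^2u))\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
in which $\lambda_1$ is the least eigenvalue. It is a variant of the flow that L.~Vese \cite{vese} designed to compute the convex envelope $u_0^{**}$. They showed that $u$ and $\nabla u$ converge to $u_0^{**}$ and $\nabla u_0^{**}$ uniformly and at an exponential rate. Their proof selects an optimal Carath\'eodory simplex, steers a martingale through faces of decreasing dimension until it reaches a vertex, and estimates the $d$ successive exit times.

The closest later work we know of is by P.~Blanc, C.~Esteve and J.~D.~Rossi \cite{ber}. They obtained exponential convergence in the uniform norm for the Dirichlet problem for $\partial_tu=\lambda_j(D^2u)$, both by comparison with barriers built from an eigenvalue problem and by means of a game. To transfer the barrier method to \eqref{cee}, one combines a viscosity comparison argument with the flatness of $u_0^{**}$ in some direction at each point of $\{u_0^{**}<u_0\}$. This flatness is what A.~Oberman's obstacle problem \cite{ob} expresses.

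\smallskip

Here we use nothing about $u_0^{**}$ beyond its being the largest convex minorant of $u_0$. Equation \eqref{cee} contains the \emph{linear} inequality $\partial_tu\le\partial_{ee}u$ for every unit vector $e$, and a linear inequality can be averaged in time. If the error at time $t$ is $m$, then $u$ has at most $m$ left to lose, so its average over $[t,t+T]$ has Hessian at least $-m/T$. Suppose that $u_0=u_0^{**}$ outside the ball of radius $R$. Adding $\frac m{2T}(|x|^2-R^2)$ to the average gives a convex minorant of $u_0$ on that ball, and it follows that the error at time $t+T$ is at most $mR^2/(2T)$. No simplex, stopping time or comparison principle is involved. Integrating an orbit in time to gain regularity is a familiar device in semigroup theory, and the iteration is like the usual passage from a bound on mean exit times to exponential tails. We are not aware of an earlier use of this averaging for convex envelopes.

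\smallskip

Section \ref{setting} fixes the setting. Sections \ref{control} and \ref{reg} prove the few properties of $u$ that we need; these properties are known. The new argument is in section \ref{expco}, and section \ref{flow} treats the gradient flow.

\section{The convexifying equation}\label{setting}

Write $w:=u_0^{**}$ for the largest convex function below $u_0$, and $B_R$ for the open ball of radius $R$ centered at $0$. Our assumptions are those of \cite{cg}: for some $M,R>0$,
\begin{equation}\label{hyp}
\nabla u_0\text{ is $M$-Lipschitz},\qquad \lim_{|x|\to\infty}\frac{u_0(x)}{|x|}=+\infty,\qquad u_0=w\text{ outside }\overline B_R.
\end{equation}
The convex function $w$ is finite, hence continuous, so $u_0=w$ on $\partial B_R$ as well. Both functions grow at most quadratically.

Let $W$ be a standard Brownian motion in $\R^d$, realized on Wiener space. A \emph{control} is a progressively measurable process $\sigma$ of $d\times d$ matrices such that $\mathrm{Tr}(\sigma\sigma^T)\le1$. It defines a martingale
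\[
X^\sigma_t:=\sqrt2\int_0^t\sigma_r\,dW_r,\qquad\text{which satisfies}\quad \E|X^\sigma_{t+s}-X^\sigma_t|^2\le2s.
\]
As in \cite[(2.4)]{cg}, we define
\begin{equation}\label{value}
u(t,x):=\inf_\sigma\E\,u_0(x+X^\sigma_t).
\end{equation}
The Bellman equation of this problem is \eqref{cee}. By standard theory \cite{fs,cil}, $u$ is its only continuous viscosity solution that equals $u_0$ for $|x|\ge R$. We shall not use this identification: we argue from \eqref{value}, and remark \ref{pde} shows how to start from the viscosity solution instead.

\section{Consequences of the stochastic control formula}\label{control}

Items (i) and (ii) below, and essentially their proofs, come from \cite{cg}. Item (iii) is the usual subsolution half of dynamic programming.

\begin{prop}\label{basic}
The function $u$ is continuous on $[0,\infty)\times\R^d$, and:
\begin{itemize}
\item[(i)] $w\le u(t,\cdot)\le u_0$ and $0\le u(t,\cdot)-u(t+s,\cdot)\le Ms$ for all $s,t\ge0$;
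\item[(ii)] $u(t,\cdot)-\frac M2|\cdot|^2$ is concave for all $t\ge0$;
\item[(iii)] $\partial_tu\le\partial_{ee}u$ in the sense of distributions, for every unit vector $e$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Jensen's inequality gives $\E\,u_0(x+X_t^\sigma)\ge\E\,w(x+X_t^\sigma)\ge w(x)$. A control may be switched off at any time, so $u$ is nonincreasing in $t$, and $u\le u_0$. With $Y=x+X^\sigma_t$ and $Z=X^\sigma_{t+s}-X^\sigma_t$,
\[
\E\,u_0(Y+Z)\ge\E\Big(u_0(Y)+\nabla u_0(Y)\cdot Z-\frac M2|Z|^2\Big)\ge u(t,x)-Ms,
\]
since the middle term has mean zero. Now minimize over $\sigma$.

\smallskip

(ii) Each function $x\mapsto u_0(x+z)-\frac M2|x|^2$ is concave, and expectations and infima preserve concavity. In particular $u(t,\cdot)$ is continuous, and joint continuity follows from (i).

\smallskip

(iii) Fix $t,s,x$ and $\eps>0$. The open sets
\[
O_\sigma:=\{y:\ \E\,u_0(y+X^\sigma_t)<u(t,y)+\eps\}
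\]
cover $\R^d$, so countably many of them, $O_{\sigma^1},O_{\sigma^2},\dots$, already do. Use the constant control $e\otimes e$ up to time $s$, which leads to $Y=x+\sqrt2\,(e\cdot W_s)e$. Then use the first $\sigma^k$ with $Y\in O_{\sigma^k}$, driven by the Brownian motion $W_{s+\cdot}-W_s$, which is independent of $Y$. The cost at time $t+s$ is at most $\E\,u(t,Y)+\eps$. Hence, with $N$ a standard real Gaussian variable,
\begin{equation}\label{dpp}
u(t+s,x)\le\E\,u(t,x+\sqrt{2s}\,Ne).
\end{equation}
For $0\le\varphi\in C_c^\infty((0,\infty)\times\R^d)$, the function
\[
F(s,a):=\iint u(t+s,x+ae)\,\varphi(t,x)\,dt\,dx
\]
is smooth, and $\partial_{aa}F(0,a)=O(1+a^2)$ by (i). So \eqref{dpp} and Taylor's formula give, as $s\downarrow0$,
\[
F(s,0)\le\E\,F(0,\sqrt{2s}\,N)=F(0,0)+s\,\partial_{aa}F(0,0)+o(s).
\]
Thus $\partial_sF(0,0)\le\partial_{aa}F(0,0)$, which is (iii) tested against $\varphi$.
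\end{proof}

For $t\ge0$ and $T>0$, introduce the time average
\[
v_{t,T}(x):=\frac1T\int_t^{t+T}u(s,x)\,ds.
\]
Since $u$ is continuous, we may integrate (iii) over $[t,t+T]$. This gives, for every unit vector $e$ and in the sense of distributions on $\R^d$,
\begin{equation}\label{key}
\partial_{ee}v_{t,T}\ge\frac{u(t+T,\cdot)-u(t,\cdot)}T.
\end{equation}
Recall that a continuous function $f$ with $\partial_{ee}f\ge0$ for all $e$ is convex, because its mollifications are.

\begin{rem}\label{pde}
\textbf{Starting from the PDE.} Suppose instead that $u$ is given as a continuous viscosity solution of \eqref{cee} that equals $u_0$ for $|x|\ge R$. Proposition \ref{basic} then follows, without \eqref{value}, from two general facts.
\begin{itemize}
\item For a linear degenerate elliptic operator with constant coefficients, a continuous function is a viscosity subsolution if and only if it is a distributional subsolution \cite{ishii}.
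\item On a cylinder $[0,T]\times\overline B_r$, a continuous subsolution of \eqref{cee} lies below a continuous supersolution if it does so on the parabolic boundary \cite[Section 8]{cil}.
\end{itemize}
By the first fact, the continuous subsolutions of \eqref{cee} are the continuous functions satisfying $\partial_tv\le0$ and $\partial_tv\le\partial_{ee}v$, for all unit $e$, as distributions. This gives (iii) and the monotonicity of $u$ in time. It also shows that
\[
w(x),\qquad u_0(x)-Mt,\qquad \tfrac12\big(u(t,x+h)+u(t,x-h)\big)-\tfrac M2|h|^2
\]
are subsolutions. Each is below $u$ when $t=0$ or $|x|\ge R+|h|$, hence everywhere. The first gives $w\le u$ and the third gives (ii). The second gives the initial inequality needed to compare $u-Ms$ with $u(\cdot+s,\cdot)$ on $B_R$, which completes (i). The rest of the paper uses $u$ only through proposition \ref{basic}.
\end{rem}

\section{Regularity of the solution}\label{reg}

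Averages over short intervals recover the $C^{1,1}$ bound of \cite[Proposition 4.2]{cg}.

\begin{coro}\label{c11}
The gradient $\nabla u$ exists everywhere, is $M$-Lipschitz in $x$, and is continuous in $(t,x)$.
\end{coro}

\begin{proof}
The right-hand side of \eqref{key} is at least $-M$ by proposition \ref{basic} (i). Letting $T\to0$ and using (ii), we get $-M\le\partial_{ee}u(t,\cdot)\le M$ for all unit $e$, which proves the first two claims. The continuous functions $(u(t,x+he)-u(t,x))/h$ therefore converge uniformly to $\partial_eu$ as $h\to0$, which proves the third.
\end{proof}

\section{Exponential convergence by averaging}\label{expco}

Averages over long intervals give the convergence, with the help of two facts about convex functions. The first says that an almost convex minorant of $u_0$ is almost below $w$.

\begin{lem}\label{almost}
If $v:\R^d\to\R$ satisfies $v\le u_0$, and $v+a|\cdot|^2$ is convex for some $a\ge0$, then $v\le w+aR^2$.
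\end{lem}

\begin{proof}
Outside $B_R$ we have $v\le u_0=w$. For $\eps>0$, the convex function $f:=v+a(|\cdot|^2-R^2)-\eps$ satisfies $f<u_0$ on $\overline B_R$, and so $f<w$ near $\partial B_R$. The function equal to $\max(f,w)$ in $B_R$ and to $w$ elsewhere is therefore locally convex, hence convex. It lies below $u_0$, hence below $w$. Thus $v\le w+aR^2+\eps$ in $B_R$.
\end{proof}

The second is a form of the classical bound on the gradient of a nonnegative function (see \cite{gl}). A related interpolation inequality plays the same role in \cite{cg}.

\begin{lem}\label{grad}
If $v\ge w$ has an $M$-Lipschitz gradient and $q$ is a subgradient of $w$ at $x$, then $|\nabla v(x)-q|^2\le2M\,(v(x)-w(x))$.
\end{lem}

\begin{proof}
Take $h=(q-\nabla v(x))/M$ in
\[
w(x)+q\cdot h\le w(x+h)\le v(x+h)\le v(x)+\nabla v(x)\cdot h+\frac M2|h|^2.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 5.3]{cg}, with explicit constants.

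\begin{thm}\label{main}
Assume \eqref{hyp}, and set $m_0:=\max(u_0-u_0^{**})$ and $\lambda:=\frac{\ln2}{2R^2}$. Then $u_0^{**}$ is differentiable and, for all $t\ge0$,
\begin{align}
\|u(t,\cdot)-u_0^{**}\|_{L^\infty}&\le2m_0\,e^{-2\lambda t},\label{cvu}\\
\|\nabla u(t,\cdot)-\nabla u_0^{**}\|_{L^\infty}&\le2\sqrt{Mm_0}\;e^{-\lambda t}.\label{cvgrad}
\end{align}
\end{thm}

\begin{proof}
Let $m(t):=\sup\,(u(t,\cdot)-w)$. By proposition \ref{basic} (i), this is the norm in \eqref{cvu}; it is nonincreasing and $m(0)=m_0<\infty$.

Since $u(t+T,\cdot)\ge w$, the right-hand side of \eqref{key} is at least $-m(t)/T$. Hence $v_{t,T}+\frac{m(t)}{2T}|\cdot|^2$ is convex. Moreover $u(t+T,\cdot)\le v_{t,T}\le u_0$, because $u$ is nonincreasing in time. Lemma \ref{almost} yields
\[
u(t+T,\cdot)\le v_{t,T}\le w+\frac{R^2}{2T}\,m(t).
\]
With $T=R^2$ this reads $m(t+R^2)\le m(t)/2$. So $m(t)\le2^{-\lfloor t/R^2\rfloor}m_0$, which implies \eqref{cvu}.

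By corollary \ref{c11} and lemma \ref{grad}, every subgradient $q$ of $w$ at $x$ satisfies $|\nabla u(t,x)-q|^2\le2Mm(t)$. Letting $t\to\infty$ shows that $q$ is unique, so $w$ is differentiable. The same inequality and \eqref{cvu} give \eqref{cvgrad}.
\end{proof}

\begin{rem}
In \cite[Remark 5.4]{cg}, the rate is controlled by the dimension and the diameter of the faces of the envelope. The diameter alone suffices. Suppose that, for some $D>0$, every $x$ is a finite convex combination $\sum_i\theta_ix_i$ with $w(x)=\sum_i\theta_iu_0(x_i)$ and $|x_i-x_j|\le D$. For $v$ as in lemma \ref{almost}, the convexity of $v+a|\cdot|^2$ gives
\[
v(x)\le\sum_i\theta_iv(x_i)+\frac a2\sum_{i,j}\theta_i\theta_j|x_i-x_j|^2\le w(x)+\frac{aD^2}2.
\]
So $D^2/2$ may replace $R^2$ in the proof above, and theorem \ref{main} also holds with $\lambda=(\ln2)/D^2$.
\end{rem}

\section{Convergence of the non-autonomous gradient flow}\label{flow}

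For completeness we deduce the second result of Carlier and Galichon, \cite[Theorem 6.1]{cg}. By corollary \ref{c11}, for each $x_0\in\R^d$ the problem
\begin{equation}\label{gf}
\dot x(t)=-\nabla u(t,x(t)),\qquad x(0)=x_0,
\end{equation}
has a unique solution on $[0,\infty)$. We use their Lyapunov function and conclude in the way that is standard for convex gradient flows (see \cite{bruck}).

\begin{thm}
As $t\to\infty$, the solution of \eqref{gf} tends to a minimizer of $u_0^{**}$.
\end{thm}

\begin{proof}
By \eqref{hyp}, $w$ has minimizers; let $y$ be any of them. Convexity and \eqref{cvgrad} give, with $C=2\sqrt{Mm_0}$,
\begin{equation}\label{lyap}
\frac d{dt}\,\frac{|x(t)-y|^2}2\le-\big(w(x(t))-\min w\big)+Ce^{-\lambda t}|x(t)-y|.
\end{equation}
For every $\eps>0$, the derivative of $(|x(t)-y|^2+\eps)^{1/2}$ is thus at most $Ce^{-\lambda t}$. Hence
\[
L_y(t):=|x(t)-y|+\frac C\lambda e^{-\lambda t}
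\]
is nonincreasing, and the trajectory is bounded. Integrating \eqref{lyap} now shows that $\int_0^\infty(w(x(t))-\min w)\,dt<\infty$. So, along some sequence $t_n\to\infty$, $x(t_n)$ converges to a minimizer $z$. The nonincreasing function $L_z$ tends to $0$ along this sequence, hence as $t\to\infty$, and $x(t)\to z$.
\end{proof}

\end{document}
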